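# Determinising history-deterministic Büchi automata costs n²/4 states

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuperberg and Skrzypczak proved in 2015 that every history-deterministic Büchi automaton with $n$ states has an equivalent deterministic Büchi automaton with at most $n^2$ states. The best known separation, due to Casares, Prakash and Thejaswini, is 65 states against 66. We prove that the worst-case cost of determinisation is $(\frac14+o(1))n^2$. The lower bound holds over a two-letter alphabet, even against deterministic Muller automata. We also give a quadratic separation for LTL-definable languages. The proofs are elementary and use no computer search.

## 1. Introduction

An automaton on infinite words is *history-deterministic* (HD), or *good-for-games*, if its nondeterminism can be resolved using only the prefix read so far [HP06, Col09]. Such automata can replace deterministic ones in reactive synthesis, so a basic question is how much smaller they can be. For coBüchi automata the gap is exponential [KS15]. For Büchi automata its size has remained open.

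Let $\mathrm{Det}(n)$ be the least $N$ such that every HD Büchi automaton with at most $n$ states has an equivalent deterministic Büchi automaton with at most $N$ states.

**Previous results.** Kuperberg and Skrzypczak [KS15] proved $\mathrm{Det}(n)\le n^2$. Polynomial-time constructions were later given in [AJP24] and [AKL24]. Boker, Kuperberg, Kupferman and Skrzypczak [BKKS13] showed that HD Büchi automata cannot always be determinised by deleting transitions.

The first separation in size is due to Casares, Prakash and Thejaswini [CPT26], who gave a computer-aided proof that $\mathrm{Det}(65)\ge 66$. They conjectured a family with $65n$ states against $66n$. They also asked for a simpler example, and whether the gap is quadratic. To our knowledge, no superlinear lower bound was known.

**New results.** We determine $\mathrm{Det}(n)$ asymptotically.

**Theorem 1.**
$$\Big(\frac14-o(1)\Big)n^2\;\le\;\mathrm{Det}(n)\;\le\;\Big\lfloor\frac{(n+1)^2}{4}\Big\rfloor .$$
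The lower bound holds over a two-letter alphabet, even if the deterministic automaton may use any transition-based Muller condition.

Thus parity, Rabin, Streett and Emerson–Lei acceptance do not help. We also answer the request for a simpler example.

**Theorem 2.** For all $k,m\ge2$ there is an LTL-definable language over eight letters that is recognised by an HD Büchi automaton with $2k+5m$ states, but by no deterministic Muller automaton with fewer than $km$ states.

Taking $k=m$ gives $7m$ states against $m^2$. Taking $k=11$ and $m=4$ gives 42 against 44.

Finally, HD parity automata for a language and for its complement can be combined into a deterministic automaton on the product of their state spaces [BKKS13]. We show that this is asymptotically optimal.

**Theorem 3.** There are HD Büchi automata $\mathcal A_k$ and HD coBüchi automata $\mathcal B_k$ over two letters, with complementary languages and with numbers of states $|\mathcal A_k|,|\mathcal B_k|\to\infty$, such that every deterministic Muller automaton for $L(\mathcal A_k)$ has at least $(1-o(1))\,|\mathcal A_k|\,|\mathcal B_k|$ states.

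**The idea.** The input is a sequence of rounds. Each round computes several values and then selects one of them. The selected value is a *forecast* of the next round's selection. Our languages require that infinitely many forecasts be wrong.

An automaton that knows the current forecast can look for an error cheaply. It computes only the value that is forecast to be selected. It then either finds an error or learns the next forecast. The expensive step is to learn a first forecast, which a nondeterministic automaton can do by guessing the selection.

To make these guesses resolvable, the input also carries *hints*, and we require that infinitely many hints be right. A resolver can follow the hints at no cost in states. A deterministic automaton must either compute all the values at once, or compute a value and a hint at once.

**Credit.** Our automata share the cyclic layout of the example in [CPT26]: a nondeterministic search, a deterministic check, and a second recurring obligation. The new ingredients are the use of that second obligation to guide the search, and the lower-bound argument. The upper bound follows the method of [KS15] and the "sprint simulation" of [AJP24], and improves the final count. We prove it in full.

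## 2. Preliminaries

As in [CPT26], acceptance is on transitions, automata have one initial state, and they need not be complete. Section 6 shows that these conventions do not affect the asymptotics.

A run of a *Büchi* automaton is accepting if it takes accepting transitions infinitely often. A run of a *coBüchi* automaton is accepting if it takes rejecting transitions only finitely often. In a *Muller* automaton, acceptance is an arbitrary function of the set of transitions taken infinitely often.

A *resolver* for $\mathcal A$ is a partial map $\sigma$ from nonempty finite words to transitions such that, for every $w=a_1a_2\cdots\in L(\mathcal A)$, the sequence $\sigma(a_1)\,\sigma(a_1a_2)\cdots$ is an accepting run on $w$. The automaton is HD if it has a resolver.

Let $\mathcal D$ be a complete deterministic Muller automaton. Write $q\cdot u$ for the state reached from $q$ on $u$. Write $u\equiv_q v$ if the runs from $q$ on $u$ and on $v$ end in the same state and use the same set of transitions. Note that $u\equiv_q v$ and $u'\equiv_{q\cdot u}v'$ imply $uu'\equiv_q vv'$.

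**Lemma 4.** Let $q_1$ be the initial state of $\mathcal D$. Suppose that for all $t\ge1$ we have nonempty words $u_t\equiv_{q_t}v_t$, and that $q_{t+1}=q_t\cdot u_t$. Then $\mathcal D$ accepts both or neither of $u_1u_2\cdots$ and $v_1v_2\cdots$.

*Proof.* A transition is taken infinitely often exactly when it is used in infinitely many factors. For each $t$, the two runs use the same transitions in the $t$-th factor. ∎

For the languages in Sections 3 and 4, every finite word is a prefix of a word in the language. A deterministic automaton for such a language is therefore complete once its unreachable states are removed.

## 3. A simple quadratic gap: proof of Theorem 2

### 3.1 The language

There are three counters. Counter 0 ranges over $\{0,\dots,k-1\}$, and counters 1 and 2 range over $\{0,\dots,m-1\}$. A counter is *full* when it has its largest value.

Let $\Gamma=\{\mathsf{inc}_i,\mathsf{res}_i : i=0,1,2\}$. The letter $\mathsf{inc}_i$ increments counter $i$ unless it is full, and $\mathsf{res}_i$ resets it to 0. For $u\in\Gamma^*$, let $\beta_i(u)=1$ if counter $i$, started at 0, is full after $u$. Let $\beta_i(u)=0$ otherwise.

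The alphabet is $\Gamma\cup\{\#_0,\#_1\}$. The language $K$ consists of the words
$$u_1\#_{s_1}\,u_2\#_{s_2}\,u_3\#_{s_3}\cdots\qquad(u_t\in\Gamma^*,\ s_t\in\{0,1\})$$
that satisfy both of the following conditions.

- **(H)** $s_{t+1}=\beta_2(u_t)$ for infinitely many $t$.
- **(F)** $s_{t+1}\ne\beta_{s_t}(u_t)$ for infinitely many $t$.

We call $u_t\#_{s_t}$ round $t$. Its hint is $\beta_2(u_t)$ and its forecast is $\beta_{s_t}(u_t)$. Every word ending in $(\mathsf{inc}_0^k\#_0)^\omega$ lies in $K$.

The statement $\beta_i(u_t)=1$ says that round $t$ contains at least a fixed number of letters $\mathsf{inc}_i$ with no later $\mathsf{res}_i$ in that round. Hence $K$ is first-order definable, and so it is LTL-definable by Kamp's theorem [Kam68].

### 3.2 The HD automaton

The automaton has seven blocks of states. Each block stores the value of one counter and updates it on letters of $\Gamma$. On $\#_s$ the automaton moves to value 0 of the block given in the table. Here $i\in\{0,1\}$, and $\beta$ is 1 if the stored counter is full and 0 otherwise.

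| Block | Counter stored | Next block on $\#_s$ |
|---|---|---|
| $W$ | 2 | $H_\beta$ |
| $H_i$ | 2 | $S_0$ or $S_1$ if $s=i$; otherwise $H_\beta$ |
| $S_i$ | $i$ | $F_\beta$ if $s=i$; otherwise $S_0$ or $S_1$ |
| $F_i$ | $i$ | $F_\beta$ if $s=i$; otherwise $W$ |

The initial state is value 0 of $W$. The accepting transitions are those from $F_i$ to $W$. There are $2k+5m$ states.

The table gives two invariants, valid for every run.

- If the run is in $H_i$ during round $t+1$, then $i=\beta_2(u_t)$.
- If the run is in $F_i$ during round $t+1$, then it was in $S_{s_t}$ or $F_{s_t}$ during round $t$, so $i=\beta_{s_t}(u_t)$.

An accepting run goes around the cycle $W,H,S,F$ infinitely often. Each move from $H$ to $S$ witnesses an instance of (H), and each move from $F$ to $W$ witnesses an instance of (F). So every accepted word is in $K$.

Conversely, resolve each choice at the end of round $t$ by moving to $S_{\beta_2(u_t)}$. On a word of $K$, condition (H) prevents this run from staying forever in the $H$-blocks or forever in the $S$-blocks. Condition (F) prevents it from staying forever in the $F$-blocks. So the run is accepting. The automaton therefore recognises $K$ and is HD.

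### 3.3 The lower bound

Suppose that a complete deterministic Muller automaton $\mathcal D$ with fewer than $km$ states recognises $K$.

**Lemma 5.** For every state $q$ and every $j\in\{1,2\}$ there are $i\in\{0,j\}$ and words $v^0,v^1\in\Gamma^*$ with $q\cdot v^0=q\cdot v^1$ and the following property. For all $u\in\Gamma^*$ and $e\in\{0,1\}$:

- $\beta_i(uv^e)=e$;
- $v^e$ sets the other counter in $\{0,j\}$ to 0;
- $v^e$ does not affect the counter outside $\{0,j\}$.

*Proof.* Two of the $km$ words $\mathsf{res}_0\,\mathsf{res}_j\,\mathsf{inc}_0^x\,\mathsf{inc}_j^y$, with $0\le x<k$ and $0\le y<m$, lead from $q$ to the same state. They give different values to some counter $i\in\{0,j\}$. Append to both words just enough letters $\mathsf{inc}_i$ to make the larger value full. Then append the reset of the other counter in $\{0,j\}$. ∎

**Lemma 6.** For every state $q$ there are $s\in\{0,1\}$ and pairwise $\equiv_q$-equivalent words $u^{e,h}\in\Gamma^*$, indexed by $e\in\{0,1\}$ and $0\le h\le s$, such that
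$$\beta_s(u^{e,h})=e\qquad\text{and}\qquad\beta_2(u^{e,h})=h.$$

*Proof.* Consider the graph of $\Gamma$-transitions of $\mathcal D$. Choose $z\in\Gamma^*$ that leads from $q$ into a bottom strongly connected component of this graph and then traverses all transitions of that component. For every $v\in\Gamma^*$, the runs from $q$ on $zv$ and on $z$ use the same set of transitions. So words in $z\Gamma^*$ that lead to the same state are $\equiv_q$-equivalent.

Apply Lemma 5 at $q\cdot z$ with $j=2$, obtaining $i$, $v^0$ and $v^1$.

If $i=0$, take $s=0$ and $u^{e,0}=zv^e$.

If $i=2$, apply Lemma 5 again, at the state $q\cdot zv^0=q\cdot zv^1$ and with $j=1$. This gives an index $s\in\{0,1\}$ and words $w^0,w^1$ that do not affect counter 2. Take $u^{e,h}=zv^hw^e$. ∎

Let $q_1$ be the initial state. Given $q_t$, let $s_t$ and $u_t^{e,h}$ be provided by Lemma 6, and put $q_{t+1}=q_t\cdot u_t^{0,0}\#_{s_t}$. This fixes the entire sequence $(s_t)$, while the forecasts can still be chosen freely.

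Put $h_t=\min(s_t,s_{t+1})$ and define
$$w^-=\prod_{t\ge1}u_t^{\,s_{t+1},\,h_t}\,\#_{s_t},\qquad w^+=\prod_{t\ge1}u_t^{\,1-s_{t+1},\,h_t}\,\#_{s_t}.$$

In $w^-$ every forecast is right, so $w^-\notin K$. In $w^+$ every forecast is wrong. Moreover, the hint of round $t$ is right whenever $s_{t+1}\le s_t$, which happens infinitely often. So $w^+\in K$. This contradicts Lemma 4 and proves Theorem 2. ∎

## 4. The sharp lower bound

To reach the constant $\frac14$, we put almost all states into two components of about $n/2$ states each, and force a deterministic automaton to pay for their product.

### 4.1 The language

Write $[x]_d\in\{0,\dots,d-1\}$ for the remainder of $x$ modulo $d$. Fix distinct odd primes $g,p_0,p_1,p_2$, and distinct odd primes $r_0,r_1,r_2$. Put
$$P=p_0p_1p_2,\qquad R=r_0r_1r_2.$$

The alphabet is $\{a,b\}$. A *round* is a word $a^x b\,a^y b\,a^z b$ with $x,y,z\ge0$. Its three values are
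$$\varphi_i(x,y)=\Big[\big[\,[x]_{p_i}+y\,\big]_{r_i}\Big]_3\qquad(i=0,1,2).$$
Its *selector*, *hint* and *forecast* are, respectively,
$$s=[z]_3,\qquad h=\big[[x]_g\big]_3,\qquad f=\varphi_s(x,y).$$

A word with infinitely many $b$'s factors uniquely into rounds. Write $s_t,h_t,f_t$ for the data of round $t$. The language $L$ consists of the words with infinitely many $b$'s that satisfy both of the following conditions.

- **(H)** $s_t=h_t$ for infinitely many $t$.
- **(F)** $s_{t+1}\ne f_t$ for infinitely many $t$.

The hint now concerns the selector of its own round. Any finite sequence of rounds followed by $(babb)^\omega$ lies in $L$.

### 4.2 The HD automaton

**Proposition 7.** $L$ is recognised by an HD Büchi automaton $\mathcal A$ with
$$g+P+(p_0+p_1+p_2)+2(r_0+r_1+r_2)+24$$
states.

*Proof.* The states are arranged in cycles. For a cycle $C$ of length $d$, write $C(c)$ for the state at position $[c]_d$. The letter $a$ always leads from $C(c)$ to $C(c+1)$. The table lists the cycles and the $b$-transitions. The index $i$ ranges over $\{0,1,2\}$, and $0\le c<d$.

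| Cycle | Length $d$ | Target on $b$ from position $c$ |
|---|---|---|
| $H^1$ | $g$ | $H^2_{[c]_3}(0)$ |
| $H^2_i$ | $1$ | $H^3(-i)$ |
| $H^3$ | $3$ | $S^1(0)$ if $c=0$; otherwise $H^1(0)$ |
| $S^1$ | $P$ | $S^2_j([c]_{p_j})$, for any $j\in\{0,1,2\}$ |
| $S^2_i$ | $r_i$ | $S^3_{[c]_3}(-i)$ |
| $S^3_i$ | $3$ | $F^1_i(0)$ if $c=0$; otherwise $S^1(0)$ |
| $F^1_i$ | $p_i$ | $F^2_i(c)$ |
| $F^2_i$ | $r_i$ | $F^3_{[c]_3}(-i)$ |
| $F^3_i$ | $3$ | $F^1_i(0)$ if $c=0$; otherwise $H^1(0)$ |

The initial state is $H^1(0)$. The accepting transitions are those from the cycles $F^3_i$ to $H^1(0)$. The number of states is as claimed.

Abbreviate $\mathsf H=H^1(0)$, $\mathsf S=S^1(0)$ and $\mathsf F_i=F^1_i(0)$. By the table, a round with data $s,h,f$ has the following effect.

1. From $\mathsf H$, the run goes to $\mathsf S$ if $s=h$, and returns to $\mathsf H$ otherwise.
2. From $\mathsf S$, the run guesses $j$ on the first $b$. Since $p_j$ divides $P$, it is in $S^3_{\varphi_j(x,y)}(-j)$ after the second $b$. It therefore ends in $\mathsf F_f$ if $s=j$, and in $\mathsf S$ otherwise.
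3. From $\mathsf F_i$, the run is in $F^3_{\varphi_i(x,y)}(-i)$ after the second $b$. It ends in $\mathsf F_f$ if $s=i$. Otherwise it takes an accepting transition to $\mathsf H$.

In particular, any run that starts round $t+1$ in $\mathsf F_i$ has $i=f_t$.

An accepting run reads infinitely many $b$'s. Infinitely many of its rounds lead from some $\mathsf F_i$ to $\mathsf H$, and hence infinitely many lead from $\mathsf H$ to $\mathsf S$. These rounds witness (F) and (H), respectively. So $L(\mathcal A)\subseteq L$.

Conversely, resolve the guess in round $t$ by choosing $j=h_t$. This is possible because $h_t$ depends only on the first block of $a$'s, which has already been read. On a word of $L$, condition (H) forces this run to move on eventually from $\mathsf H$ to $\mathsf S$, and from $\mathsf S$ to some $\mathsf F_i$. Condition (F) then forces it to take an accepting transition. This repeats forever, so $\mathcal A$ recognises $L$ and is HD. ∎

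### 4.3 The lower bound

**Proposition 8.** Every deterministic Muller automaton for $L$ has at least $\min(gP,R)$ states.

*Proof.* Suppose that $\mathcal D$ recognises $L$, is complete, and has $N<\min(gP,R)$ states.

The run on $a^\omega$ from a state $q$ enters a cycle of some length $\ell(q)\le N$. After $N$ steps it has used every transition that it will ever use. Hence
$$x,x'\ge N\ \text{ and }\ x\equiv x'\pmod{\ell(q)}\quad\Longrightarrow\quad a^x\equiv_q a^{x'}.\tag{1}$$

**Claim.** For every state $q$ there are $s\in\{0,1,2\}$ and pairwise $\equiv_q$-equivalent rounds $\rho^0,\rho^1,\rho^2$ such that $\rho^f$ has selector $s$, hint $s$ and forecast $f$.

Put $\ell=\ell(q)$. We use repeatedly that all our primes are at least 3.

*Case 1: some $p_s$ does not divide $\ell$.* Then $p_s$ is coprime to $\ell g$. By the Chinese remainder theorem, for each $f\in\{0,1,2\}$ there is $x_f\ge N$ with
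$$x_f\equiv s\pmod{\ell g},\qquad x_f\equiv f\pmod{p_s}.$$
Let $\rho^f=a^{x_f}b\,b\,a^sb$. Its selector and hint are $s$, and its forecast is $\varphi_s(x_f,0)=f$. The three rounds are equivalent by (1).

*Case 2: $P$ divides $\ell$.* Since $\ell<gP$, the prime $g$ does not divide $\ell$. For each $h\in\{0,1,2\}$ choose $x_h\ge N$ with
$$x_h\equiv0\pmod\ell,\qquad x_h\equiv h\pmod g.$$
By (1), the state $q'=q\cdot a^{x_h}b$ does not depend on $h$.

Since $\ell(q')<R$, some $r_s$ does not divide $\ell(q')$. For each $f\in\{0,1,2\}$ choose $y_f\ge N$ with
$$y_f\equiv0\pmod{\ell(q')},\qquad y_f\equiv f\pmod{r_s}.$$
Let $\rho^f=a^{x_s}b\,a^{y_f}b\,a^sb$. Its selector and hint are $s$. Since $p_s$ divides $x_s$, its forecast is $[[y_f]_{r_s}]_3=f$. The three rounds are equivalent by (1) applied at $q'$. This proves the claim.

Let $q_1$ be the initial state. Given $q_t$, let $s_t$ and $\rho_t^0,\rho_t^1,\rho_t^2$ be provided by the claim, and put $q_{t+1}=q_t\cdot\rho_t^0$. Define
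$$w^-=\prod_{t\ge1}\rho_t^{\,s_{t+1}},\qquad w^+=\prod_{t\ge1}\rho_t^{\,[s_{t+1}+1]_3}.$$
In both words every hint is right. Every forecast is right in $w^-$ and wrong in $w^+$. Thus $w^-\notin L$ and $w^+\in L$, contradicting Lemma 4. ∎

**Proof of the lower bound in Theorem 1.** By the prime number theorem, for every fixed $c>1$ the number of primes in $[x,cx]$ tends to infinity with $x$.

Fix $0<\varepsilon<\frac14$ and let $I=[(\frac12-2\varepsilon)n,\ (\frac12-\varepsilon)n]$. For all large $n$ we can choose the primes so that
$$g\in I,\qquad p_0^3,\ p_1^3,\ p_2^3\in I,\qquad r_0,r_1,r_2\in[n^{2/3},2n^{2/3}].$$
Then $P\in I$, so $\mathcal A$ has at most $(1-2\varepsilon)n+O(n^{2/3})$ states. This is at most $n$ for large $n$. On the other hand,
$$R\ \ge\ n^2\ \ge\ gP\ \ge\ (\tfrac12-2\varepsilon)^2n^2 .$$
Since $\varepsilon$ is arbitrary, Proposition 8 gives the bound. ∎

### 4.4 Proof of Theorem 3

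Build a coBüchi automaton $\mathcal B$ from $\mathcal A$ as follows. Delete all $S$-cycles. Let the $b$-transition from $H^3(0)$ go to any of $\mathsf F_0,\mathsf F_1,\mathsf F_2$. The rejecting transitions are those between the $H$-part and the $F$-part, in either direction. Then $\mathcal B$ has $g+\sum p_i+\sum r_i+15$ states.

Words with finitely many $b$'s are outside $L$, and every run of $\mathcal B$ on them is accepting. On any other word, an accepting run eventually stays in one part. If it stays in the $H$-part, then (H) fails. If it stays in the $F$-part, then (F) fails. So $\mathcal B$ accepts only words outside $L$.

Now resolve the choice at the end of round $t$ by moving to $\mathsf F_{f_t}$. Every exit of this run from the $H$-part witnesses an instance of (H). Every exit from the $F$-part witnesses an instance of (F). So if the run is rejecting, the word is in $L$. Hence $\mathcal B$ is HD and recognises the complement of $L$.

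For large $k$, choose
$$p_i\in[k,2k],\qquad g\in[k^2,2k^2],\qquad r_i\in[3k^{5/3},6k^{5/3}].$$
Then $|\mathcal A|=(1+o(1))P$ and $|\mathcal B|=(1+o(1))g$. Also $R\ge27k^5>gP$. By Proposition 8, a deterministic automaton needs at least $gP=(1-o(1))|\mathcal A||\mathcal B|$ states. ∎

## 5. The upper bound

Let $M$ be the language of an HD Büchi automaton with at most $n$ states. We may assume $M\neq\emptyset$. We will find a set of states, called guides, that can be run deterministically and can steer all the other states. A guide needs no steering itself, and this gives the factor $\frac14$.

### 5.1 Tidy automata

Write $L_p$ for the language accepted from a state $p$. Call a Büchi automaton *tidy* if, for every state $p$:

- $L_p\ne\emptyset$;
- the automaton with initial state $p$ is HD;
- every transition $p\xrightarrow{a}p'$ satisfies $L_{p'}=a^{-1}L_p$.

There is a tidy automaton for $M$ with at most $n$ states. To obtain one, fix a resolver and keep only the states and transitions that it uses on words of $M$. Suppose that it reaches $p$ after a prefix $u$ of such a word. Every word accepted from $p$ lies in $u^{-1}M$. Conversely, continuing the resolver gives an accepting run from $p$, within the retained part, on every word of $u^{-1}M$. So $L_p=u^{-1}M$, and all three properties follow.

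Among the tidy automata for $M$ with at most $n$ states, **fix one, $\mathcal A$, with the fewest non-accepting transitions.** Let $Q$ be its state set.

Write $p\sim q$ if $L_p=L_q$. A letter $a$ is *enabled* at $p$ if $p$ has an $a$-transition, or equivalently if $a^{-1}L_p\neq\emptyset$. Equivalent states have the same enabled letters, and all their successors on a given letter are equivalent.

### 5.2 A simulation relation

Let $Z\subseteq Q$. A transition is *$Z$-good* if it is accepting or its target is in $Z$. A *$Z$-simulation* is a relation $X\subseteq{\sim}$ such that, for every $(p,q)\in X$ and every letter $a$ enabled at $p$, at least one of the following holds.

- **(a)** $p$ has a $Z$-good $a$-transition.
- **(b)** $q$ has no accepting $a$-transition, and $p$ has an $a$-successor $p'$ such that $(p',q')\in X$ for every $a$-successor $q'$ of $q$.

A union of $Z$-simulations is a $Z$-simulation, so there is a largest one, $\succeq_Z$. It grows with $Z$. Define
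$$Z_0=\emptyset,\qquad Z_{j+1}=\{p : p\succeq_{Z_j}q\text{ for some }q\}.$$
By monotonicity, $Z_0\subseteq Z_1\subseteq\cdots$. Let $Z$ be the value at which this sequence stabilises.

**Lemma 9.** $Z=Q$.

*Proof.* The relation $\succeq_Z$ is obtained from $\sim$ by repeatedly deleting a pair that violates the defining condition. If $p\notin Z$, then every pair $(p,q)$ with $p\sim q$ is eventually deleted. For such a pair there is therefore an enabled letter $a$ on which $p$ has no $Z$-good transition, and for which one of the following holds:

- $q$ has an accepting $a$-transition; or
- for every $a$-successor $p'$ of $p$, there is an $a$-successor $q'$ of $q$ such that $(p',q')$ was deleted before $(p,q)$.

Suppose $p_0\notin Z$. We build a word and two runs on it from $p_0$. When the runs are at $(p,q)$, append the letter $a$ above. The first run follows a fixed resolver for $p_0$. The second takes an accepting transition if it can. Otherwise it moves so that the new pair was deleted earlier than $(p,q)$.

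The first run never takes a $Z$-good transition. It thus stays outside $Z$, so the construction continues forever, and it is rejecting. The second run is accepting, because deletion times cannot decrease forever. So the word is in $L_{p_0}$ and the resolver fails on it, a contradiction. ∎

The *level* of a state $p$ is the least $j$ with $p\in Z_j$.

**Lemma 10.** $Z_1=Q$.

*Proof.* Form $\mathcal A'$ from $\mathcal A$ by deleting the non-accepting transitions that increase the level, and making accepting those that decrease it.

Every accepting run of $\mathcal A'$ is accepting in $\mathcal A$. Otherwise, from some point on, its level would never increase and would decrease infinitely often.

Conversely, we construct online an accepting run of $\mathcal A'$ from any state $p$ on any $w\in L_p$. Let $p$ have level $j+1$, and choose $q$ with $p\succeq_{Z_j}q$. Run a resolver of $\mathcal A$ from $q$ on the side. As long as our state has no $Z_j$-good transition on the current letter, move to the successor given by (b). The pair of current states then remains in $\succeq_{Z_j}$. Hence our state remains in $Z_{j+1}\setminus Z_j$, and the transitions we use belong to $\mathcal A'$.

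Since $w\in L_q$, the side run eventually takes an accepting transition, so (b) cannot hold forever. Thus a $Z_j$-good transition becomes available. It is accepting in $\mathcal A'$. Take it and restart the procedure. By tidiness, the remaining input lies in the language of the new state.

So every state has the same language in $\mathcal A'$ as in $\mathcal A$, and $\mathcal A'$ is tidy. By the choice of $\mathcal A$, we have $\mathcal A'=\mathcal A$. In other words, every non-accepting transition preserves the level.

In particular, every $Z_1$-good transition from a state of level 2 is accepting. It follows that the pairs in $\succeq_{Z_1}$ whose first component has level 2 form an $\emptyset$-simulation. Any state of level 2 would therefore lie in $Z_1$, which is impossible. Hence $Z_2=Z_1$, and Lemma 9 gives $Z_1=Q$. ∎

### 5.3 Guides

Write $\succeq$ for $\succeq_\emptyset$. This relation is transitive. Indeed, suppose $p\succeq q\succeq o$, and suppose that $p$ has no accepting transition on an enabled letter $a$. By (b), neither has $q$, and then neither has $o$. Choose a successor $q'$ by (b) for $(q,o)$, and a successor $p'$ by (b) for $(p,q)$. Then $p'\succeq q'\succeq o'$ for every $a$-successor $o'$ of $o$. So the composite of $\succeq$ with itself is an $\emptyset$-simulation.

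Let $G=\{q:q\succeq q\}$ be the set of *guides*. By Lemma 10, every state $p$ starts an infinite chain $p\succeq p_1\succeq p_2\succeq\cdots$. Some state in this chain repeats. By transitivity there is a guide $\mu(p)$ with $p\succeq\mu(p)$. We take $\mu(p)=p$ when $p\in G$.

Define a partial transition function $\delta$ on $G$. Suppose that $a$ is enabled at $q\in G$ and that $q$ has no accepting $a$-transition. Let $\delta(q,a)$ be a successor given by (b) for the pair $(q,q)$. Thus
$$\delta(q,a)\succeq q'\quad\text{for every $a$-successor $q'$ of $q$.}\tag{2}$$
In particular, $\delta(q,a)\in G$. In all other cases $\delta(q,a)$ is undefined.

**Lemma 11.** If $q\in G$ and $w\in L_q$, then $\delta$ has no infinite run from $q$ on $w$.

*Proof.* Suppose $q_0q_1\cdots$ is such a run. Let $o_0o_1\cdots$ be an accepting run of $\mathcal A$ on $w$, with $o_0=q_0=q$. We show by induction that $q_i\succeq o_i$. This holds for $i=0$.

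Assume $q_i\succeq o_i$, and let $a$ be the next letter. Since $q_i$ has no accepting $a$-transition, (b) applies. So $o_i$ has no accepting $a$-transition, and some $a$-successor $p'$ of $q_i$ satisfies $p'\succeq o_{i+1}$. By (2) and transitivity, $q_{i+1}\succeq o_{i+1}$.

The induction also shows that $o_0o_1\cdots$ takes no accepting transition, a contradiction. ∎

### 5.4 The deterministic automaton

The states of $\mathcal D$ are the pairs
$$\{(q,q):q\in G\}\ \cup\ \{(p,q):p\in Q\setminus G,\ q\in G,\ p\succeq q\}.$$
Its initial state is $(\iota,\mu(\iota))$, where $\iota$ is the initial state of $\mathcal A$. From $(p,q)$, on a letter $a$ enabled at $p$, it has one transition, fixed as follows.

1. If $p$ has an accepting $a$-transition, choose one, with target $p'$. Take an accepting transition to $(p',\mu(p'))$.
2. Otherwise (b) holds for $(p,q)$, so $q'=\delta(q,a)$ is defined. Choose an $a$-successor $p'$ of $p$ with $p'\succeq q'$, taking $p'=q'$ if $p=q$. Take a non-accepting transition to $(p',p')$ if $p'\in G$, and to $(p',q')$ if $p'\notin G$.

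The first components of a run of $\mathcal D$ form a run of $\mathcal A$ with the same accepting steps. So $L(\mathcal D)\subseteq M$.

Now let $w\in M$. By tidiness, whenever $\mathcal D$ is in $(p,q)$, the remaining input lies in $L_p=L_q$. In particular, the run never blocks. Suppose that it eventually uses only rule 2. From then on, its first component either stays outside $G$ forever, or enters $G$ and stays there. In both cases the second component eventually follows $\delta$ forever, contradicting Lemma 11. So $\mathcal D$ accepts $w$.

With $d=|G|$, the number of states of $\mathcal D$ is at most
$$d+(n-d)d\;=\;d(n+1-d)\;\le\;\Big\lfloor\frac{(n+1)^2}{4}\Big\rfloor .$$
This completes the proof of Theorem 1. ∎

## 6. Concluding remarks

**Other conventions.** The asymptotic value $n^2/4$ is unchanged under state-based acceptance. In Proposition 7 all accepting transitions have the same target, so one extra state makes that automaton state-based. In Section 5.4 the accepting transitions have at most $n$ targets, so $n$ extra states suffice. Requiring completeness costs at most one sink state.

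**Transitions.** The automata of Proposition 7 have at most four transitions per state. The gap is therefore also quadratic when size is measured by the number of transitions.

**Remaining questions.** We have not determined the lower-order term of $\mathrm{Det}(n)$, nor the least $n$ with $\mathrm{Det}(n)>n$. Theorem 2 shows that the latter is at most 42.
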